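# A short proof of the endpoint wave estimates on Damek–Ricci spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Yan and Zhang proved endpoint $L^p$ and Hardy space estimates for the wave equation of the distinguished Laplacian on a Damek–Ricci space. We give a short proof of their results, including sharpness, based on the spherical Plancherel theorem and finite propagation speed. It uses no asymptotic expansion of spherical functions, no multiplier theorem and no earlier wave estimate.

## 1. Introduction

Let $S=N\rtimes\mathbb R^+$ be a Damek–Ricci space of dimension $n\ge2$. We allow $N$ to be abelian. Let $d$ be the left-invariant Riemannian distance, $\rho$ the right Haar measure, and $L=-\sum X_i^2$ the distinguished left-invariant Laplacian. Lebesgue spaces on $S$ refer to $\rho$. Put $D=\sqrt L$ and $\langle\lambda\rangle=(1+\lambda^2)^{1/2}$.

An *atom* is a function $a$ supported in a ball $B$ of radius $\varepsilon\le1$, with $\|a\|_2\le\rho(B)^{-1/2}$, and with $\int a\,d\rho=0$ if $\varepsilon<1$. The local Hardy space $\mathfrak h^1$ consists of the sums $\sum c_ia_i$ of multiples of atoms with $\sum|c_i|<\infty$. Its norm is the infimum of $\sum|c_i|$.

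The solution of $\partial_t^2u+Lu=0$ with data $(f,g)$ is $u(t)=\cos(tD)f+D^{-1}\sin(tD)g$.

**Theorem** (Wang–Yan–Zhang [WYZ]). *Let $s_p=(n-1)|\frac1p-\frac12|$.*

*(a) If $1<p<\infty$, $\alpha_0\ge s_p$ and $\alpha_1\ge s_p-1$, then for all $t\in\mathbb R$,*
$$\|u(t)\|_p\lesssim(1+|t|)^{2|\frac1p-\frac12|}\,\|\langle D\rangle^{\alpha_0}f\|_p+(1+|t|)\,\|\langle D\rangle^{\alpha_1}g\|_p .$$

*(b) The same holds for $p=1$, with $\mathfrak h^1$ norms on the right.*

*(c) If the estimate in (a) or (b) holds for one $t\neq0$, then $\alpha_0\ge s_p$ and $\alpha_1\ge s_p-1$.*

### Previous work

The Euclidean result is due to Miyachi [Mi] and Peral [Pe]. For $\alpha_0>s_p$ and $\alpha_1>s_p-1$, the estimate was proved by Müller and Thiele [MT] on $ax+b$ groups and by Müller and Vallarino [MV] on Damek–Ricci spaces. They conjectured the endpoint case. Wang and Yan [WY1] proved it on $ax+b$ groups, and [WYZ] proved it in general. A weak type $(1,1)$ version on $ax+b$ groups was later obtained by the same method [WY2].

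That method, the only one I know of for the theorem, writes the propagator in terms of a spherical mean, its time derivative and a remainder. In [WYZ] it requires:

- the Harish-Chandra expansion of the spherical function and of its derivative, for large times;
- Bessel expansions of both, for small times;
- $\mathfrak h^1\to L^1$ theorems for operators $m(D)$ and $\nabla m(D)$;
- the results of [MV], for the low frequencies and the remainders.

For (c), [WYZ] refers to an adaptation of [WY1].

### What is new

The proof below needs none of these four ingredients. It treats all times and both propagators together, and it proves (c) in full.

We follow the classical scheme of [FS, Mi, SSS], in which an atom of radius $\varepsilon$ is handled by an $L^2$ estimate on a shell of radius $t$ and width $\varepsilon$. On $S$ this shell has measure about $\varepsilon e^{Qt}$ for large $t$, with $Q>0$, so the usual $L^2$ estimate loses exponentially. The new step is Lemma 1, which removes this loss. We apply Plancherel's theorem in time at each point, and then return to a fixed time by the identity $1=2\cos^2x-\cos2x$.

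The kernel bound needed off the shell is Lemma 2. It is an $L^2$ counterpart of [MV, Theorem 4.1], and we derive it from two support properties.

The other devices are known. Truncating the Fourier transform of a multiplier comes from [CGT]. Integrating kernels against $\varphi_0$ comes from [CGHM, As]. The interpolation argument is that of [FS]; see [Io, MeV] for local versions.

## 2. Standard facts

The facts in this section are basic spherical analysis. See [DR], [ADY, §§1–2] and [As].

Write points of $S$ as $(v,z,e^h)$, with $v\in\mathbb R^{m_{\mathfrak v}}$, $z\in\mathbb R^{m_{\mathfrak z}}$ and $h\in\mathbb R$. Thus $n=m_{\mathfrak v}+m_{\mathfrak z}+1$. Put $Q=m_{\mathfrak v}/2+m_{\mathfrak z}$. Then $d\rho=dv\,dz\,dh$, and the Riemannian volume is $dV=e^{-Qh}d\rho$. The function $h$ is a homomorphism with $|\nabla h|=1$. The Laplace–Beltrami operator $\Delta$ satisfies
$$L=e^{-Qh/2}\,(-\Delta-Q^2/4)\,e^{Qh/2}.$$

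Let $|x|$ be the distance from $x$ to the identity, and let $B_r=\{|x|<r\}$. We have $\rho(B_r)\approx r^n$ for $r\le2$. The sphere $|x|=r$ has Riemannian area $A(r)\approx\min(r,1)^{n-1}e^{Qr}$. The spherical function $\varphi_\lambda(r)$ is the mean of $e^{(Q/2+i\lambda)h}$ over this sphere. Since $\varphi_0(r)\lesssim(1+r)e^{-Qr/2}$,
$$\varphi_0(r)^2A(r)\lesssim\min(r,1)^{n-1}(1+r)^2.\tag{1}$$

A *symbol of order $\ell$* is an even smooth function $m$ on $\mathbb R$ with $|m^{(k)}(\lambda)|\le C_k\langle\lambda\rangle^{\ell-k}$ for all $k$. We call it *elliptic* if also $m(\lambda)\gtrsim\langle\lambda\rangle^\ell$. The Plancherel density, a constant multiple of $|\mathbf c(\lambda)|^{-2}$, is
$$P(\lambda)=C\lambda^2\left|\frac{\Gamma(\frac Q2+i\lambda)\,\Gamma(\frac{m_{\mathfrak v}}4+\frac12+i\lambda)}{\Gamma(1+i\lambda)\,\Gamma(\frac12+i\lambda)}\right|^2 .$$
By Stirling's formula, $P(\lambda)/\lambda^2$ is an elliptic symbol of order $n-3$.

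For an even Schwartz function $G$, put $\kappa_G(r)=\int_{\mathbb R}G(\lambda)\varphi_\lambda(r)P(\lambda)\,d\lambda$. Then $\kappa_G(|x|)$ is smooth on $S$, and for $f\in L^2$,
$$G(D)f(x)=\int_S\kappa_G(d(x,y))\,e^{Q(h(y)-h(x))/2}f(y)\,dV(y).\tag{2}$$
The Plancherel theorem and Green's formula give
$$\int_0^\infty|\kappa_G|^2A\,dr=\int_{\mathbb R}|G|^2P\,d\lambda,\qquad\int_0^\infty|\kappa_G'|^2A\,dr=\int_{\mathbb R}\Big(\lambda^2+\frac{Q^2}4\Big)|G|^2P\,d\lambda.\tag{3}$$

Suppose that $|f|\le1$, and that $d(x,y)\in E$ whenever $f(y)\ne0$. Polar coordinates about $x$ in (2) give
$$|G(D)f(x)|\le\int_E|\kappa_G|\,\varphi_0A\,dr.\tag{4}$$
Functions of $D$ commute with left translations and are symmetric for the pairing $\int fg\,d\rho$. In particular, by (4) and Schur's test, $\int_0^\infty|\kappa_G|\varphi_0A\,dr$ bounds the norm of $G(D)$ on $L^p$ for $1\le p\le\infty$.

Finally, $\cos(sD)$ is a contraction on $L^2$ that enlarges supports by a distance at most $|s|$. Call the support of the Fourier transform of a function on $\mathbb R$ its *spectrum*. We have two support properties.

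- **(Out)** If the spectrum of $G$ lies in $[-s,s]$, then $\kappa_G(r)=0$ for $r>s$. This is finite propagation speed.
- **(In)** If the spectrum of $GP$ misses $(-s,s)$, then $\kappa_G(r)=0$ for $r<s$. Indeed $|h(x)|\le|x|$, so $\lambda\mapsto\varphi_\lambda(r)$ is the Fourier transform of a measure on $[-r,r]$.

**Notation.** We may assume $t\ge0$. To treat both propagators at once, let
$$\omega(\lambda)=\cos t\lambda,\quad j=0,\qquad\text{or}\qquad\omega(\lambda)=\frac{\sin t\lambda}{\lambda},\quad j=1,$$
and put $\sigma=\frac{n-1}2-j$. In both cases,
$$|\omega(\lambda)|^2P(\lambda)\lesssim\langle\lambda\rangle^{2\sigma},\qquad\langle\lambda\rangle^j|\omega(\lambda)|\le(1+t)^j.\tag{5}$$
Implicit constants are independent of $t$, except in Section 6.

## 3. Two consequences of Plancherel's theorem

**Lemma 1.** *Let $G$ be an even Schwartz function with $|G|^2P\le1$, and let $0<\varepsilon\le1$. If $|f|\le1$ and $f$ is supported in the shell $\{y:||y|-t|\le2\varepsilon\}$, then*
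$$\|G(D)f\|_{L^2(B_\varepsilon)}\lesssim(1+t)\,\varepsilon^{n/2}.$$

*Proof.* Put $w(s)=\cos(sD)G(D)f$ and fix $x\in B_{2\varepsilon}$. For $\eta\in C_c(0,\infty)$, let $\tilde\eta(\lambda)=\int_0^\infty\eta(s)\cos(s\lambda)\,ds$. Then
$$\int_0^\infty\eta(s)\,w(s,x)\,ds=(\tilde\eta G)(D)f(x).$$
By (4), Cauchy–Schwarz, (3) and (1), the modulus of this quantity is at most
$$\Big(\int_{\mathbb R}|\tilde\eta|^2|G|^2P\,d\lambda\Big)^{1/2}\Big(\int_{|r-t|\le4\varepsilon}\varphi_0^2A\,dr\Big)^{1/2}\lesssim\|\eta\|_{L^2(0,\infty)}\,(1+t)\,\varepsilon^{1/2}.$$
Hence $\int_0^\infty|w(s,x)|^2ds\lesssim(1+t)^2\varepsilon$. Integrating in $x$ gives
$$\int_0^\infty\|w(s)\|_{L^2(B_{2\varepsilon})}^2\,ds\lesssim(1+t)^2\varepsilon^{n+1}.$$

The double angle formula gives $G(D)f=2\cos(sD)w(s)-w(2s)$. So by finite propagation speed, for $0<s<\varepsilon$,
$$\|G(D)f\|_{L^2(B_\varepsilon)}\le2\|w(s)\|_{L^2(B_{2\varepsilon})}+\|w(2s)\|_{L^2(B_{2\varepsilon})}.$$
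Square this inequality and average over $s\in(0,\varepsilon)$. ∎

For $R\ge1$, an *$R$-bump* is an even smooth function $F$ supported in $\{R/2\le\langle\lambda\rangle\le2R\}$, with $|F^{(k)}|\le C_kR^{-k}$ for all $k$. Each estimate below depends on finitely many of the $C_k$ and is uniform in $R$. If $F$ is an $R$-bump and $m$ is a symbol of order $\ell$, then $R^{-\ell}mF$ is an $R$-bump.

**Lemma 2.** *Let $F$ be an $R$-bump and $G=R^{-\sigma}F\omega$. For every $M\ge0$,*
$$\int_0^\infty(1+R|r-t|)^M\,|\kappa_G|^2A\,dr\lesssim_M R.$$

*Proof.* The case $M=0$ follows from (3) and (5). By dyadic summation, it remains to show that for all $s\ge1/R$ and all large $M$, the integral of $|\kappa_G|^2A$ over each of the regions $r>t+s$ and $r<t-s$ is $O(R(Rs)^{-M})$. Put
$$q=1+\lambda^2\quad\text{for the first region},\qquad q=\frac{\lambda^2(1+\lambda^2)^n}{P}\quad\text{for the second}.$$
In both cases $q$ is an elliptic symbol of some order $\ell\ge2$, so $H=R^\ell F/q$ is an $R$-bump.

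Fix an even $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Write $H=H_0+H_1$, where $\widehat{H_0}=\chi(\cdot/s)\widehat H$. Then $H_0$ has spectrum in $[-s,s]$. Since $H(R\,\cdot)$ is bounded in the Schwartz class,
$$|H_1(\lambda)|\lesssim_M(Rs)^{-M}(1+|\lambda|/R)^{-M}.$$
Accordingly $G=G_0+G_1$, where $G_i=R^{-\sigma-\ell}q\,\omega H_i$. By (3) and (5), and because $\sigma+\ell\ge0$,
$$\int_0^\infty|\kappa_{G_1}|^2A\,dr\lesssim\int_{\mathbb R}\big(\langle\lambda\rangle/R\big)^{2\sigma+2\ell}|H_1|^2\,d\lambda\lesssim R\,(Rs)^{-2M}.$$

The other kernel $\kappa_{G_0}$ vanishes on the region in question. In the first case, $q\omega$ has spectrum in $[-t,t]$. So $G_0$ has spectrum in $[-t-s,t+s]$, and (Out) applies. In the second case, $q\omega P$ is a polynomial times $\cos t\lambda$ or $\sin t\lambda$. So $G_0P$ has spectrum within distance $s$ of $\{\pm t\}$, and (In) applies. ∎

By (1), $\varphi_0^2A\lesssim(1+t)^2(1+R|r-t|)^2$. Cauchy–Schwarz and Lemma 2 with $M=6$ therefore give, for $G=R^{-\sigma}F\omega$,
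$$\int_0^\infty(1+R|r-t|)\,|\kappa_G|\,\varphi_0A\,dr\lesssim1+t.\tag{6}$$

For the same $G$ we also need the Bernstein-type bound
$$\|\nabla G(D)f\|_\infty\lesssim R\,(1+t)\,\|f\|_\infty,\qquad f\in L^2\cap L^\infty.\tag{7}$$
To prove it, fix an even $\psi\neq0$ with $0\le\widehat\psi\in C_c^\infty(-\frac12,\frac12)$. Then $\psi>0$ on $[-2,2]$. By (Out), $\kappa=\kappa_{\psi(\cdot/R)}$ is supported in $[0,1/R)$. Differentiating (2) and using Cauchy–Schwarz, (3) and (1), we get
$$\|\nabla\psi(D/R)g\|_\infty\le\|g\|_\infty\int_0^{1/R}\Big(|\kappa'|+\frac Q2|\kappa|\Big)\varphi_0A\,dr\lesssim R^{\frac n2+1}R^{-\frac n2}\|g\|_\infty .$$
Apply this to $g=(G/\psi(\cdot/R))(D)f$. Since $F/\psi(\cdot/R)$ is an $R$-bump, (4) and (6) give $\|g\|_\infty\lesssim(1+t)\|f\|_\infty$. This proves (7).

## 4. The estimate on atoms, and part (b)

**Proposition 3.** *Let $m$ be a symbol of order $-\sigma$, and let $T=(m\omega)(D)$. Then $\|Ta\|_1\lesssim1+t$ for every atom $a$. The constant is controlled linearly by finitely many symbol seminorms of $m$.*

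*Proof.* Left translations commute with $T$ and multiply $\rho$ by constants. So we may assume that the ball of $a$ is $B_\varepsilon$. Note that $\|a\|_1\le1$.

Fix $0\le\beta\in C_c^\infty(\frac12,2)$ with $\sum_R\beta(\langle\lambda\rangle/R)=1$, where $R=1,2,4,\dots$. Put $G_R=\beta(\langle\lambda\rangle/R)\,m\,\omega$. This has the form $R^{-\sigma}F\omega$ with $F$ an $R$-bump, and $\sum_R G_R(D)a$ converges to $Ta$ in $L^2$. By symmetry, it suffices to prove
$$\Big|\sum_{R\le R_0}\int a\;G_R(D)f\,d\rho\Big|\lesssim1+t$$
uniformly in $R_0$, for all compactly supported $f$ with $|f|\le1$. Write $f=f_0+f_1$, where $f_0$ is the restriction of $f$ to the shell $\{||y|-t|\le2\varepsilon\}$.

*Frequencies $R<1/\varepsilon$.* These occur only if $\varepsilon<1$, and then $a$ has mean zero. By (7),
$$\Big|\int a\;G_R(D)f\,d\rho\Big|\lesssim\varepsilon R\,(1+t).$$
These terms sum to $O(1+t)$.

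*Frequencies $R\ge1/\varepsilon$, off the shell.* If $x\in B_\varepsilon$ and $f_1(y)\neq0$, then $|d(x,y)-t|\ge\varepsilon$. By (4) and (6),
$$\Big|\int a\;G_R(D)f_1\,d\rho\Big|\lesssim(\varepsilon R)^{-1}(1+t).$$
These terms also sum to $O(1+t)$.

*Frequencies $R\ge1/\varepsilon$, on the shell.* Let $G=\sum_{1/\varepsilon\le R\le R_0}G_R$. By (5), $|G|^2P\le|m\omega|^2P\lesssim1$. Lemma 1 gives
$$\Big|\int a\;G(D)f_0\,d\rho\Big|\lesssim\|a\|_2\,(1+t)\,\varepsilon^{n/2}\lesssim1+t.\qquad∎$$

To pass from atoms to $\mathfrak h^1$, let $\phi\in C_c^\infty(S)$. The $R$-th term of
$$T\phi=\sum_R\big(\langle\lambda\rangle^{-2}G_R\big)(D)\,(1+L)\phi$$
is $O_{t,\phi}(R^{-2})$ in $L^\infty$, by (4) and (6). Thus $T\phi\in L^\infty$, and $T$ extends by transposition to a continuous map from $L^1$ to distributions. It may therefore be applied term by term to an atomic decomposition. Taking $m=\langle\lambda\rangle^{-\alpha_j}$ with $\alpha_j\ge s_1-j=\sigma$ proves (b).

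*Remark.* If $\alpha_j>\sigma$, then (6) can be summed over $R$ directly. This recovers the non-endpoint estimates of [MV] on $L^1$ and $L^\infty$.

## 5. Interpolation, and part (a)

By duality we may assume $2\le p<\infty$. Put $\theta=1-2/p$, so that $s_p=(n-1)\theta/2$, and let $\alpha\ge s_p-j$. Consider the analytic family
$$T_\zeta=e^{\zeta^2}\langle D\rangle^{-\alpha+(n-1)(\theta-\zeta)/2}\,\omega(D),\qquad0\le\operatorname{Re}\zeta\le1 .$$
By (5), $\|T_\zeta\|_{2\to2}\lesssim(1+t)^j$ on the whole strip. On the line $\operatorname{Re}\zeta=1$, Proposition 3 gives $\|T_\zeta a\|_1\lesssim1+t$ for all atoms, since $e^{\zeta^2}$ absorbs the polynomial growth of the seminorms. Interpolation gives
$$\|T_\theta\|_{p\to p}\lesssim(1+t)^{j(1-\theta)+\theta}.\tag{8}$$
The exponent is $2|\frac1p-\frac12|$ for $j=0$ and $1$ for $j=1$. This proves (a).

The interpolation step is standard (compare [MeV]). For completeness we derive it from Euclidean results.

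*Proof of (8).* For $g\in L^2$, let
$$g^\#(x)=\sup_a\Big|\int g(xy)\,a(y)\,d\rho(y)\Big|,$$
where $a$ runs over the atoms of the balls $B_\varepsilon$, $\varepsilon\le1$, that satisfy $|a|\le\rho(B_\varepsilon)^{-1}$. By separability of $L^2$, a fixed countable set of such atoms suffices. The value $g^\#(x)$ is at most the supremum of the means of $|g|$ over the balls $B(x,\varepsilon)$. Conversely, $2g^\#(x)$ dominates the mean oscillation of $g$ on each of these balls, as well as the mean of $|g|$ on $B(x,1)$.

In the coordinates $(v,z,h)$, the measure $\rho$ is Lebesgue measure, and $d$ is comparable to the Euclidean distance on compact sets. Fix a small coordinate cube $K$ centred at the identity. The Fefferman–Stein inequality on a cube ([FS]; [GM, Chapter 6]) states that for $g\in L^1(K)$,
$$\int_K|g-g_K|^p\lesssim\int_K\Big(\sup_{x\in K'\subset K}\frac1{|K'|}\int_{K'}|g-g_{K'}|\Big)^p dx,$$
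where $K'$ runs over subcubes and $g_{K'}$ is the mean of $g$ on $K'$. This inequality and the Hardy–Littlewood maximal theorem give, respectively,
$$\int_K|g|^p\,d\rho\lesssim\int_K(g^\#)^p\,d\rho,\qquad\int_K(g^\#)^2\,d\rho\lesssim\int_{B_2}|g|^2\,d\rho.$$
Apply both to $g(x\,\cdot)$ and integrate with respect to $d\rho(x)$. By right invariance,
$$\|g\|_p\lesssim\|g^\#\|_p,\qquad\|g^\#\|_2\lesssim\|g\|_2 .$$

Now let $x\mapsto a_x$ be a measurable choice among finitely many of the above atoms, and put $Ug(x)=\int g(xy)a_x(y)\,d\rho(y)$. Then $\|UT_\zeta\|_{2\to2}\lesssim(1+t)^j$ on the strip. For $\operatorname{Re}\zeta=1$ and simple $f\in L^2$,
$$|UT_\zeta f(x)|=\Big|\int f(xy)\,(T_\zeta a_x)(y)\,d\rho(y)\Big|\lesssim(1+t)\|f\|_\infty .$$
Stein's interpolation theorem [St] bounds $\|UT_\theta\|_{p\to p}$ by the right side of (8), uniformly in $U$. For each simple $f\in L^2$, we can choose a sequence of operators $U$ for which $|UT_\theta f|$ increases to $(T_\theta f)^\#$. Monotone convergence and $\|T_\theta f\|_p\lesssim\|(T_\theta f)^\#\|_p$ give (8). ∎

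## 6. Sharpness: part (c)

Fix $t>0$; constants may now depend on $t$. Suppose that $T=\langle D\rangle^{-\alpha}\omega(D)$ is bounded on $L^p$, or from $\mathfrak h^1$ to $L^1$ if $p=1$. By duality we may assume $1\le p\le2$. We must show that $\alpha\ge s_p-j$.

Write $k_G(x)=e^{-Qh(x)/2}\kappa_G(|x|)$ for the convolution kernel of $G(D)$. Thus $\|k_G\|_2^2=\int|G|^2P\,d\lambda$ and $H(D)k_G=k_{HG}$. Let $\psi_1(\lambda)=\lambda^2\psi(\lambda)$, with $\psi$ as in Section 3. For large $R$, put
$$H=\beta(\langle\lambda\rangle/R),\qquad F=H\,\psi_1(\lambda/R)\,(\langle\lambda\rangle/R)^{-\alpha},\qquad G=R^{-\sigma}F\omega .$$
Both $H$ and $F$ are $R$-bumps. We estimate $\|k_G\|_p$ from above and from below.

*Upper bound.* Let $a=k_{\psi_1(\cdot/R)}=R^{-2}Lk_{\psi(\cdot/R)}$. This function is smooth and supported in $B_{1/R}$. It has mean zero because $L1=0$, and $\|a\|_2\lesssim R^{n/2}$. So it is a bounded multiple of an atom, and the hypothesis gives $\|Ta\|_p\lesssim R^{n(1-1/p)}$.

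Lemma 2 for the cosine at time $0$ gives $\int_0^\infty(1+Rr)^M|\kappa_H|^2A\,dr\lesssim R^n$. By (1), $\int_0^\infty(1+Rr)^{-M}\varphi_0^2A\,dr\lesssim R^{-n}$ for large $M$. By Cauchy–Schwarz, $\|H(D)\|_{p\to p}\lesssim1$. Since $k_G=R^{\alpha-\sigma}H(D)Ta$, we obtain
$$\|k_G\|_p\lesssim R^{\alpha-\sigma+n(1-1/p)}.\tag{9}$$

*Lower bound.* Since $\beta(1)=1$, we have $F\gtrsim1$ on an interval of length comparable to $R$ around $\lambda=R$. On that interval, $|G|^2P\gtrsim\cos^2t\lambda$ if $j=0$, and $|G|^2P\gtrsim\sin^2t\lambda$ if $j=1$. So $\int_0^\infty|\kappa_G|^2A\,dr\approx R$ for large $R$.

By Lemma 2 with $M=1$, the part of this integral outside $I=[t/2,2t]$ is $O(1)$. Together with (3), this gives
$$\int_I|\kappa_G|^2\,dr\approx R,\qquad\int_I|\kappa_G'|^2\,dr\lesssim R^3 .$$
Consequently
$$\sup_I|\kappa_G|^2\le\frac1{|I|}\int_I|\kappa_G|^2\,dr+2\int_I|\kappa_G\kappa_G'|\,dr\lesssim R^2,$$
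and therefore
$$R\lesssim R^{2-p}\int_I|\kappa_G|^p\,dr\lesssim R^{2-p}\,\|k_G\|_p^p .$$
Thus $\|k_G\|_p\gtrsim R^{1-1/p}$. Comparing with (9) and letting $R\to\infty$, we conclude that
$$\alpha\ge\sigma-(n-1)\Big(1-\frac1p\Big)=s_p-j .$$
This proves (c) and completes the proof of the theorem. ∎

## References

[ADY] J.-Ph. Anker, E. Damek, C. Yacoub, *Spherical analysis on harmonic AN groups*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 23 (1996), 643–679.

[As] F. Astengo, *Multipliers for a distinguished Laplacean on solvable extensions of H-type groups*, Monatsh. Math. 120 (1995), 179–188.

[CGHM] M. Cowling, S. Giulini, A. Hulanicki, G. Mauceri, *Spectral multipliers for a distinguished Laplacian on certain groups of exponential growth*, Studia Math. 111 (1994), 103–121.

[CGT] J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982), 15–53.

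[DR] E. Damek, F. Ricci, *Harmonic analysis on solvable extensions of H-type groups*, J. Geom. Anal. 2 (1992), 213–248.

[FS] C. Fefferman, E. M. Stein, *$H^p$ spaces of several variables*, Acta Math. 129 (1972), 137–193.

[GM] M. Giaquinta, L. Martinazzi, *An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs*, 2nd ed., Edizioni della Normale, 2012.

[Io] A. D. Ionescu, *Fourier integral operators on noncompact symmetric spaces of real rank one*, J. Funct. Anal. 174 (2000), 274–300.

[MeV] S. Meda, S. Volpi, *Spaces of Goldberg type on certain measured metric spaces*, Ann. Mat. Pura Appl. 196 (2017), 947–981.

[Mi] A. Miyachi, *On some estimates for the wave equation in $L^p$ and $H^p$*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 331–354.

[MT] D. Müller, C. Thiele, *Wave equation and multiplier estimates on $ax+b$ groups*, Studia Math. 179 (2007), 117–148.

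[MV] D. Müller, M. Vallarino, *Wave equation and multiplier estimates on Damek–Ricci spaces*, J. Fourier Anal. Appl. 16 (2010), 204–232.

[Pe] J. C. Peral, *$L^p$ estimates for the wave equation*, J. Funct. Anal. 36 (1980), 114–145.

[SSS] A. Seeger, C. D. Sogge, E. M. Stein, *Regularity properties of Fourier integral operators*, Ann. of Math. 134 (1991), 231–251.

[St] E. M. Stein, *Interpolation of linear operators*, Trans. Amer. Math. Soc. 83 (1956), 482–492.

[WY1] Y. Wang, L. Yan, *Sharp $L^p$-estimates for wave equation on $ax+b$ groups*, arXiv:2506.17531.

[WY2] Y. Wang, L. Yan, *The weak-type $(1,1)$ estimates for wave equation on $ax+b$ groups*, arXiv:2609.27730.

[WYZ] Y. Wang, L. Yan, H.-W. Zhang, *Growth estimates for solutions to the wave equation on Damek–Ricci spaces*, arXiv:2511.18995.
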